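\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\conv}{conv}

\title{How dilation restores unimodality in Ehrhart theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ehrhart polynomials, $h^*$-polynomials, unimodality, dilation, Veronese construction}
\subjclass[2020]{Primary: 52B20; Secondary: 05A20, 13D40, 60F05}

\begin{document}

\begin{abstract}
Ferroni recently showed that the integer decomposition property does not force the $h^*$-polynomial of a lattice polytope to be unimodal. A large enough dilation always does, and the known bounds on the dilation factor are linear in the dimension $d$. We prove that the correct order is $\sqrt d$. More generally, the largest number of peaks of the $h^*$-polynomial of the $k$-th dilate of a $d$-dimensional lattice polytope is of order $1+d/k^2$, uniformly in $d$ and $k$. For polytopes of degree $s\le(d+1)/2$ we find the exact asymptotic threshold for unimodality, namely $(d+1)(k^2-1)=3s^2$.
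\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P$ be a lattice polytope of dimension $d$, and let $E_P(n)$ count the lattice points of $nP$. The \emph{$h^*$-polynomial} of $P$ is defined by
\[
 \sum_{n\ge0}E_P(n)z^n=\frac{h^*_P(z)}{(1-z)^{d+1}}.
\]
Its coefficients are nonnegative \cite{stanley80}, and its degree $s\le d$ is called the \emph{degree} of $P$. One says that $P$ has the \emph{integer decomposition property} (IDP) if every lattice point of $nP$ is a sum of $n$ lattice points of $P$.

For a real sequence $(a_j)$, let $\pk(a)$ be the largest $p$ for which there are indices
\[
 x_1<y_1<x_2<\cdots<y_{p-1}<x_p
 \qquad\text{with}\qquad a_{x_i}>a_{y_i}<a_{x_{i+1}}\quad(1\le i<p).
\]
We call $\pk(a)$ the number of \emph{peaks}, and we apply this notion to polynomials through their coefficients. A polynomial is \emph{unimodal} exactly when it has one peak.

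A conjecture going back to Stanley \cite{stanley89} predicted that IDP polytopes have unimodal $h^*$-polynomials; see \cite{braun,fh} for its history. Reflexive polytopes without the IDP can fail unimodality, by work of Musta\c t\u a and Payne \cite{mp,payne}, and so can very ample polytopes \cite{hkn}. Adiprasito, Papadakis, Petrotou and Steinmeyer \cite{apps} proved the conjecture for Gorenstein polytopes. Ferroni \cite{ferroni} then disproved it in general, even for smooth polytopes with a regular unimodular flag triangulation.

One hypothesis that does guarantee unimodality is being a large dilate. Brenti and Welker \cite{bw} and Beck and Stapledon \cite{bs} showed that $h^*_{kP}$ is real-rooted once $k$ exceeds a bound depending only on $d$. Explicit bounds for log-concavity and for real-rootedness were found by Higashitani \cite{higashitani} and Jochemko \cite{jochemko}. In particular, $h^*_{kP}$ is real-rooted for all $k\ge s$ \cite{jochemko}. These bounds are linear in $d$ in the worst case, and for log-concavity this cannot be avoided (Remark~\ref{rem:linear}). We are not aware of a sublinear bound for unimodality.

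Let $\kappa(d)$ be the least integer such that $h^*_{kP}$ is unimodal for every $d$-dimensional lattice polytope $P$ and every $k\ge\kappa(d)$. Our first result determines its order of growth.

\begin{theorem}\label{thm:threshold}
As $d\to\infty$,
\[
 \Bigl(\tfrac{\sqrt3}{2}-o(1)\Bigr)\sqrt d\ \le\ \kappa(d)\ \le\ \bigl(\sqrt3+o(1)\bigr)\sqrt d .
\]
\end{theorem}

Below this threshold, the peaks disappear at a rate that can be determined up to a constant.

\begin{theorem}\label{thm:peaks}
There is an absolute constant $C$ such that, for all $d,k\ge1$,
\[
 \left\lfloor\frac{d+1}{64k^2}\right\rfloor\ \le\ \max_{\dim P=d}\pk\bigl(h^*_{kP}\bigr)\ \le\ C\Bigl(1+\frac d{k^2}\Bigr).
\]
\end{theorem}

Theorem~\ref{thm:threshold} follows from a statement that takes the degree into account and has the optimal constant.

\begin{theorem}\label{thm:degree}
For every $\varepsilon\in(0,1)$ there is $d_0$ such that the following hold for all $d\ge d_0$ and $k\ge2$.
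\begin{enumerate}[\normalfont(a)]
\item If $P$ has dimension $d$ and degree $s$, and $(d+1)(k^2-1)\ge(3+\varepsilon)s^2$, then $h^*_{kP}$ is unimodal.
\item If $1\le s\le(d+1)/2$ and $(d+1)(k^2-1)\le(3-\varepsilon)s^2$, then there is a lattice simplex $P$ of dimension $d$ and degree $s$ such that $h^*_{kP}$ is not unimodal.
\end{enumerate}
\end{theorem}

For example, in large dimension $h^*_{2P}$ is unimodal whenever $s\le0.99\sqrt d$. The proof of part (a) uses only the nonnegativity of $h^*_P$. It therefore applies unchanged to the $k$-th Veronese subring of a standard graded Cohen--Macaulay algebra of Krull dimension $d+1$ whose $h$-polynomial has degree $s$.

The argument runs as follows.
\begin{enumerate}[\normalfont(i)]
\item Dilating by $k$ convolves the $h^*$-vector with a nearly Gaussian sequence of variance $\sigma^2=(d+1)(k^2-1)/12$, and then keeps every $k$-th term. This is the standard formula for the Veronese construction \cite{bw,bs}.
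\item A mixture of Gaussians of variance $\sigma^2$ is unimodal if its centers lie in an interval of length $2\sigma$, and the factor $2$ is optimal. For two components this is classical \cite{behboodian}. We transfer it to our setting with a local limit theorem for differences that is uniform in $k$.
\item If the centers lie in an interval of length $L\ge\sigma$, a Gaussian mixture can have about $L^2/\sigma^2$ modes and no more. The upper bound, by counting complex zeros, is due to Dytso, Yagli, Poor and Shamai \cite{dyps} and to Polyanskiy and Wu \cite{pw}. The lower bound, with equally spaced centers, is due to Kashyap and Krishnapur \cite{kk}. We borrow both ideas. The extremal oscillations are exponentially small in $d/k^2$, below the error of a Gaussian approximation, so we work directly with the discrete kernel.
\end{enumerate}

These results are quantitative, and they fall short of settling the qualitative problems that remain after \cite{ferroni}. They say nothing about undilated order polytopes, matroid polytopes or IDP simplices (for the last, see \cite{lz}). Moreover, our upper bounds cover IDP polytopes, but our extremal examples are not IDP. We do not know whether a bounded dilation factor suffices for all IDP polytopes.

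\subsection*{Outline}
Section~\ref{sec:convolution} expresses dilation as a convolution and introduces the simplices used for both lower bounds. Section~\ref{sec:fourier} contains the Fourier estimates. Theorems~\ref{thm:degree} and~\ref{thm:threshold} are proved in Section~\ref{sec:unimodal}. The two halves of Theorem~\ref{thm:peaks} are proved in Sections~\ref{sec:few} and~\ref{sec:many}.

\section{Dilation as a convolution}\label{sec:convolution}

Throughout, $N=d+1$. Let $Y$ be a sum of $N$ independent random variables, each uniform on $\{0,\ldots,k-1\}$. Its mean and variance are
\[
 c=\frac{N(k-1)}2,\qquad \sigma^2=\frac{N(k^2-1)}{12}.
\]
Put $X=Y-c$ and $b(x)=\PP(X=x)$ for $x\in\Z-c$. A product of symmetric unimodal polynomials with nonnegative coefficients is symmetric and unimodal \cite[Proposition~1]{stanley89}. Hence $b$ is even, and $b(x)$ is weakly decreasing in $|x|$.

Given $P$, write $h^*_P(z)=h^*_P(1)\sum_{j=0}^sp_jz^j$, so that $p_j\ge0$ and $\sum_jp_j=1$. Define a probability mass function on $\Z-c$ by
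\[
 G(x)=\sum_{j=0}^sp_j\,b(x-j).
\]
We write $\Delta f(x)=f(x+1)-f(x)$.

\begin{proposition}\label{prop:convolution}
For every integer $l$, the coefficient of $z^l$ in $h^*_{kP}(z)$ is $k^Nh^*_P(1)\,G(kl-c)$. In particular, $\pk(h^*_{kP})\le\pk(G)$. Moreover,
\begin{equation}\label{eq:window}
 \Delta G(x)\ge0\quad\text{for }x\le-\tfrac12,\qquad
 \Delta G(x)\le0\quad\text{for }x\ge s-\tfrac12 .
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
 \sum_{n\ge0}E_P(n)z^n=\frac{h^*_P(z)\,(1+z+\cdots+z^{k-1})^N}{(1-z^k)^N}.
\]
The coefficient of $z^n$ in the numerator is $k^Nh^*_P(1)G(n-c)$. Since $E_{kP}(n)=E_P(kn)$, keeping the exponents divisible by $k$ gives the first claim. Passing to a subsequence cannot increase the number of peaks. Finally, $\Delta b(x)\ge0$ for $x\le-\frac12$ and $\Delta b(x)\le0$ for $x\ge-\frac12$, which gives \eqref{eq:window}.
\end{proof}

The following simplices are standard in Ehrhart theory; compare \cite{payne}. Let $q\ge2$ and $m\ge1$ be integers with $qm\le N$, and put
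\[
 v=\tfrac1q(e_1+\cdots+e_{qm}),\qquad \Lambda=\Z^N+\Z v .
\]
Let $S_{q,m}$ be the simplex $\conv(e_1,\ldots,e_N)$, regarded as a $d$-dimensional lattice polytope with respect to the points of $\Lambda$ of coordinate sum $1$.

\begin{proposition}\label{prop:simplex}
The $h^*$-polynomial of $S_{q,m}$ is $1+z^m+\cdots+z^{(q-1)m}$.
\end{proposition}

\begin{proof}
The lattice points of $nS_{q,m}$ are the nonnegative points of $\Lambda$ with coordinate sum $n$. Each nonnegative point of $\Lambda$ is uniquely of the form $jv+y$ with $0\le j<q$ and $y\in\Z_{\ge0}^N$. The coordinate sum of $jv$ is $jm$.
\end{proof}

For $k<m$, all lattice points of $kS_{q,m}$ lie in $\Z^N$, so $kS_{q,m}$ is not IDP.

\section{Two Fourier estimates}\label{sec:fourier}

The characteristic function of $X$ is $\psi(\theta)^N$, where
\[
 \psi(\theta)=\frac{\sin(k\theta/2)}{k\sin(\theta/2)} .
\]
Fourier inversion gives, for $r\ge0$ and $x\in\Z-c$,
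\begin{equation}\label{eq:inversion}
 \Delta^rb(x)=\frac1{2\pi}\int_{-\pi}^{\pi}(e^{-\ii\theta}-1)^r\,\psi(\theta)^Ne^{-\ii x\theta}\,d\theta .
\end{equation}

\begin{lemma}\label{lem:psi}
Let $\alpha=\theta/2$. If $\sin(k\alpha)\ne0$, then
\begin{equation}\label{eq:csc}
 \psi(\theta)^{-2}=1+\sum_{t=1}^{k-1}\frac{\sin^2\alpha}{\sin^2(\alpha+\pi t/k)} .
\end{equation}
For $k\ge2$ and $|\theta|\le\pi$ we have
\begin{equation}\label{eq:decay}
 |\psi(\theta)|\le\bigl(1+k^2\theta^2/\pi^4\bigr)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiate twice the logarithm of $|\sin k\alpha|=2^{k-1}\prod_{t=0}^{k-1}|\sin(\alpha+\pi t/k)|$. This gives $k^2/\sin^2(k\alpha)=\sum_{t=0}^{k-1}1/\sin^2(\alpha+\pi t/k)$, which is \eqref{eq:csc}.

Inequality \eqref{eq:decay} is clear when $\sin(k\alpha)=0$. Otherwise, the $k$ points $\alpha+\pi t/k$ are equally spaced modulo $\pi$, so two of them are within $\pi/k$ of $\pi\Z$. One of these has $t\ne0$, and the corresponding denominator in \eqref{eq:csc} is at most $\pi^2/k^2$. Now use $|\sin\alpha|\ge|\theta|/\pi$.
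\end{proof}

Let $\varphi(t)=(2\pi)^{-1/2}e^{-t^2/2}$.

\begin{lemma}\label{lem:llt}
There is a sequence $\eta_N\to0$ such that
\[
 \bigl|\sigma^{r+1}\Delta^rb(x)-\varphi^{(r)}(x/\sigma)\bigr|\le\eta_N
\]
for all $k\ge2$, all $x\in\Z-c$ and $r=0,1,2$.
\end{lemma}

\begin{proof}
Substitute $\theta=u/\sigma$ in \eqref{eq:inversion}. The left-hand side of the claim is then at most
\[
 \frac1{2\pi}\int_\R\bigl|F(u)-(-\ii u)^re^{-u^2/2}\bigr|\,du,
\]
where $F(u)=\bigl(\sigma(e^{-\ii u/\sigma}-1)\bigr)^r\psi(u/\sigma)^N$ for $|u|\le\pi\sigma$, and $F(u)=0$ otherwise. This bound does not depend on $x$. It suffices to show that it tends to zero along every sequence of pairs $(N,k)$ with $N\to\infty$ and $k\ge2$.

Along such a sequence $\sigma^2\ge N/4$ tends to infinity. A centered summand of $Y$ has variance $\tau=(k^2-1)/12$ and fourth moment at most $\frac14(k-1)^2\tau\le3\tau^2$. The inequality $|\cos y-1+y^2/2|\le y^4/24$ therefore gives
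\[
 \Bigl|\psi(u/\sigma)-1+\frac{u^2}{2N}\Bigr|\le\frac{u^4}{8N^2}.
\]
Thus $F(u)\to(-\ii u)^re^{-u^2/2}$ for each $u$. By \eqref{eq:decay}, for $N\ge6$,
\[
 |F(u)|\le|u|^r\Bigl(1+\frac{12u^2}{\pi^4N}\Bigr)^{-N/2}\le|u|^r\Bigl(1+\frac{2u^2}{\pi^4}\Bigr)^{-3}.
\]
The right-hand side is integrable for $r\le2$, and dominated convergence applies.
\end{proof}

\section{Unimodal dilates}\label{sec:unimodal}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(a)]
The hypothesis says that $s\le2\rho\sigma$, where $\rho=\sqrt{3/(3+\varepsilon)}<1$. Take $N$ so large that $\sigma>3$ for all $k\ge2$, and that $4\eta_N<(1-\rho^2)\varphi(3)$.

Fix $x\in\Z-c$ with $-\frac12<x<s-\frac12$, and put $\lambda=(2x-s)/\sigma$. For $0\le j\le s$, the number $w=(x-j)/\sigma$ satisfies $|w-\lambda/2|=|s/2-j|/\sigma\le\rho$. Also $|w|\le3$ and $|\lambda|\le3$. Hence
\[
 \varphi''(w)+\lambda\varphi'(w)
 =\bigl((w-\lambda/2)^2-\lambda^2/4-1\bigr)\varphi(w)
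 \le-(1-\rho^2)\varphi(3).
\]
By Lemma~\ref{lem:llt},
\[
 \sigma^3\Delta^2b(x-j)+\lambda\sigma^2\Delta b(x-j)\le-(1-\rho^2)\varphi(3)+4\eta_N<0 .
\]
Since $\lambda$ does not depend on $j$, we may average with the weights $p_j$. This gives $\Delta^2G(x)<-(\lambda/\sigma)\Delta G(x)$, that is,
\[
 \Delta G(x+1)<(1-\lambda/\sigma)\,\Delta G(x).
\]
The factor $1-\lambda/\sigma$ is positive. So in this range of $x$, if $\Delta G(x)\le0$ then $\Delta G(x+1)<0$.

Let $x_0$ be the least point of $\Z-c$ with $x_0>-\frac12$ and $\Delta G(x_0)\le0$. By the above and \eqref{eq:window}, $G$ is weakly increasing up to $x_0$ and weakly decreasing from $x_0$ on. Proposition~\ref{prop:convolution} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(b)]
Take $P=S_{2,s}$, so that $h^*_P(z)=1+z^s$ and $2G(x)=b(x)+b(x-s)$. The hypothesis says that $\rho=s/(2\sigma)$ is at least $\rho_0=\sqrt{3/(3-\varepsilon)}>1$. Put
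\[
 \Gamma(t)=\varphi(t+\rho)+\varphi(t-\rho).
\]
This function is even and $1$-Lipschitz, and $\Gamma''(0)=2(\rho^2-1)\varphi(\rho)>0$. Hence $\max\Gamma-\Gamma(0)$ is positive. This difference is continuous in $\rho$ and tends to $\varphi(0)$ as $\rho\to\infty$. It is therefore at least some $\delta=\delta(\varepsilon)>0$ for all $\rho\ge\rho_0$. Let $t^*>0$ be a point where $\Gamma$ is maximal; then $t^*\ge\delta$.

For $l\in\Z$ put $t_l=(kl-c-s/2)/\sigma$. Lemma~\ref{lem:llt} gives
\[
 |2\sigma G(kl-c)-\Gamma(t_l)|\le2\eta_N .
\]
Consecutive points $t_l$ are at distance $k/\sigma\le4/\sqrt N$. Choose $l_-,l_0,l_+$ such that $t_{l_-},t_{l_0},t_{l_+}$ are within $2/\sqrt N$ of $-t^*,0,t^*$, respectively. Once $4/\sqrt N+4\eta_N<\delta$, we have $l_-<l_0<l_+$ and
\[
 G(kl_--c)>G(kl_0-c)<G(kl_+-c).
\]
By Proposition~\ref{prop:convolution}, $h^*_{kP}$ is not unimodal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
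For the upper bound, use Theorem~\ref{thm:degree}(a) and $s\le d$. For the lower bound, use Theorem~\ref{thm:degree}(b) with $s=\lfloor(d+1)/2\rfloor$.
\end{proof}

\begin{remark}\label{rem:linear}
For comparison, log-concavity needs a dilation factor linear in $d$. Let $m=\lfloor(d+1)/2\rfloor$. For every $M\ge1$, a generalized Reeve simplex, or a pyramid over one, has dimension $d$ and $h^*$-polynomial $1+Mz^m$; see \cite[Section~2]{fh}. Suppose $2\le k<m$ and put $l=\lceil m/k\rceil\ge2$. By Proposition~\ref{prop:convolution}, the coefficients of $h^*_{kP}$ in degrees $l-2$ and $l-1$ are positive and independent of $M$. The coefficient in degree $l$ is at least $M$. So log-concavity fails for large $M$.
\end{remark}

\section{Bounding the number of peaks}\label{sec:few}

We extend $\Delta G$ to an entire function and count its zeros. The next lemma controls the growth of this function. We make no attempt to optimize constants.

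\begin{lemma}\label{lem:growth}
There are absolute constants $A$ and $k_0\ge6$ such that, for $k\ge k_0$ and $N\ge8$,
\[
 \frac1{2\pi}\int_{-\pi}^{\pi}|\theta|\,|\psi(\theta)|^Ne^{40N|\theta|}\,d\theta\le\frac{4\pi^3}{k^2N}\,e^{AN/k^2}.
\]
\end{lemma}

\begin{proof}
Put $u=k|\theta|/\pi^2$ and $L=\log(1+u^2)$, so that $|\psi(\theta)|\le e^{-L/2}$ by \eqref{eq:decay}. We claim that, for large $k$ and $|\theta|\le\pi$,
\begin{equation}\label{eq:tradeoff}
 40|\theta|\le\frac L4+\frac A{k^2},\qquad\text{where }A=3200\pi^4 .
\end{equation}
There are three cases.
\begin{itemize}
\item If $u\le1$, then $L\ge u^2/2$, and $40\pi^2u/k-u^2/8\le A/k^2$.
\item If $1\le u\le\sqrt k$, then $40|\theta|\le40\pi^2/\sqrt k\le(\log2)/4\le L/4$ for large $k$.
\item If $u\ge\sqrt k$, then $40|\theta|\le40\pi\le(\log k)/4\le L/4$ for large $k$.
\end{itemize}
By \eqref{eq:tradeoff}, $|\psi(\theta)|^Ne^{40N|\theta|}\le e^{AN/k^2}(1+u^2)^{-N/4}$. Finally,
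\[
 \int_\R|\theta|\,(1+u^2)^{-N/4}\,d\theta=\frac{\pi^4}{k^2}\cdot\frac1{N/4-1}\le\frac{8\pi^4}{k^2N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:peaks}]
Let $p=\pk(h^*_{kP})$. We always have $p\le d+1$, which settles the case $k<k_0$. If $k^2>4N$, then Theorem~\ref{thm:degree}(a) with $\varepsilon=\frac12$ shows that $p=1$ unless $d$ is bounded by an absolute constant. So assume that $k\ge k_0$, $k^2\le4N$ and $p\ge2$. Then $N\ge9$ and $\sigma\le N$.

Define the entire function
\[
 D(\zeta)=\frac1{2\pi}\int_{-\pi}^{\p i}(e^{-\ii\theta}-1)\,\psi(\theta)^N\sum_jp_je^{-\ii(\zeta-j)\theta}\,d\theta .
\]
It is real on $\R$, and by \eqref{eq:inversion} it agrees with $\Delta G$ on $\Z-c$.

Since $G$ has at least $p$ peaks, there are $2p-2$ points of $\Z-c$ at which, in increasing order, $D$ has the signs $-,+,\ldots,-,+$. By \eqref{eq:window}, the first of them is greater than $-\frac12$ and the last is less than $d$. So $D$ has at least $2p-3$ zeros in $(-\frac12,d)$.

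Next we find a point where $D$ is not too small. By Chebyshev's inequality, $G$ has mass at least $\frac34$ on $[-2\sigma,d+2\sigma]\subseteq[-2N,3N]$. The latter interval contains at most $6N$ points of $\Z-c$, so $G(x^*)\ge1/(8N)$ at one of them. As $G$ has total mass $1$, one of the $17N$ points preceding $x^*$ has $G\le1/(17N)$. Hence there is $x_0\in[-19N,3N]$ with
\[
 D(x_0)\ge\frac1{17N}\Bigl(\frac1{8N}-\frac1{17N}\Bigr)\ge\frac1{300N^2}.
\]

The zeros found above lie within distance $20N$ of $x_0$. On the circle $|\zeta-x_0|=40N$ we have $|\operatorname{Im}\zeta|\le40N$. Since $|e^{-\ii\theta}-1|\le|\theta|$, Lemma~\ref{lem:growth} bounds $|D|$ on this circle. Jensen's formula now gives
\[
 (2p-3)\log2\le\log\frac{\max_{|\zeta-x_0|=40N}|D(\zeta)|}{D(x_0)}
 \le\log\Bigl(1200\pi^3\frac N{k^2}\Bigr)+\frac{AN}{k^2}.
\]
The right-hand side is at most an absolute constant times $1+d/k^2$.
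\end{proof}

\section{Dilates with many peaks}\label{sec:many}

For the simplices $S_{q,m}$, the function $G$ is very close to a periodic function on a long interval. We choose the period so that the oscillation of this periodic function exceeds the error.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:peaks}]
We may assume $N\ge64k^2$. Put
\[
 a=16k,\qquad m=ak=16k^2,\qquad q=\lfloor N/m\rfloor,\qquad w=(q-1)m,
\]
and let $P=S_{q,m}$. Note that $w\ge N-2m\ge N/2$. By Propositions~\ref{prop:convolution} and~\ref{prop:simplex}, the coefficient of $z^l$ in $h^*_{kP}$ is $k^Ng(kl)$, where
\[
 g(n)=\sum_{j=0}^{q-1}\PP(Y=n-jm).
\]
We compare $g$ with the $m$-periodic function $\Pi(n)=\PP(Y\equiv n\bmod m)$.

\smallskip
\emph{The error.} Let $I=[c+w/4,\,c+3w/4]$, and let $n\in I$ be an integer. Then
\[
 \Pi(n)-g(n)=\sum_{j\ge1}\PP(Y=n+jm)+\sum_{j\ge1}\PP(Y=n-w-jm).
\]
Here $n\ge c\ge n-w$, and the distribution of $Y$ decreases away from $c$. So the first sum is at most $\PP(Y>n)/m$, and the second is at most $\PP(Y<n-w)/m$. Both events force $|X|>w/4\ge N/8$. Hoeffding's inequality \cite{hoeffding} gives $\PP(\pm X\ge t)\le\exp(-2t^2/(Nk^2))$ for $t>0$. Therefore
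\begin{equation}\label{eq:error}
 0\le\Pi(n)-g(n)\le\frac2m\exp\Bigl(-\frac N{32k^2}\Bigr)\qquad(n\in I\cap\Z).
\end{equation}

\smallskip
\emph{The oscillation.} The function $l\mapsto\Pi(kl)$ has period $a$. Let $\Pi_+$ and $\Pi_-$ be its maximum and minimum. From
\[
 \Pi(n)=\frac1m\sum_{r=0}^{m-1}\EE\bigl[e^{2\pi\ii rY/m}\bigr]e^{-2\pi\ii rn/m}
\]
we obtain
\begin{equation}\label{eq:alias}
 \frac1a\sum_{l=0}^{a-1}\Pi(kl)e^{2\pi\ii l/a}
 =\frac1m\sum_{t=0}^{k-1}\EE\bigl[e^{\ii\theta_tY}\bigr],
 \qquad\theta_t=\frac{2\pi}m+\frac{2\pi t}k .
\end{equation}
The $t$-th summand on the right has modulus $|\psi(\theta_t)|^N$. Since $a\ge16$,
\[
 \psi(\theta_0)\ge\frac{\sin(\pi/a)}{\pi/a}\ge1-\frac{\pi^2}{6a^2}\ge e^{-2/a^2}.
\]
The value $|\sin(k\theta_t/2)|=\sin(\pi/a)$ does not depend on $t$. Hence \eqref{eq:csc} gives
\[
 \sum_{t=1}^{k-1}\frac{\psi(\theta_t)^2}{\psi(\theta_0)^2}=\psi(\theta_0)^{-2}-1\le\frac12 .
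\]
The same bound holds for the sum of the $N$-th powers of the ratios $|\psi(\theta_t)|/\psi(\theta_0)$. Thus the right-hand side of \eqref{eq:alias} has modulus at least $e^{-2N/a^2}/(2m)$.

The left-hand side of \eqref{eq:alias} does not change when a constant is subtracted from $\Pi$, so its modulus is at most $(\Pi_+-\Pi_-)/2$. We conclude that
\begin{equation}\label{eq:oscillation}
 \Pi_+-\Pi_-\ge\frac1m\exp\Bigl(-\frac N{128k^2}\Bigr).
\end{equation}

\smallskip
\emph{Counting peaks.} Since $N\ge64k^2$, the bound in \eqref{eq:oscillation} is at least $e^{3/2}/2>1$ times the bound in \eqref{eq:error}. Choose residue classes $n_+$ and $n_-$ modulo $m$, both consisting of multiples of $k$, on which $\Pi$ equals $\Pi_+$ and $\Pi_-$, respectively. Then every value of $g$ on $I\cap n_+$ is strictly greater than every value of $g$ on $I\cap n_-$.

The interval $I$ has length $w/2\ge N/4$, so it contains at least $\lfloor N/(4m)\rfloor$ points of $n_+$. Between two consecutive ones lies a point of $n_-$. Hence $h^*_{kP}$ has at least $\lfloor N/(64k^2)\rfloor$ peaks.
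\end{proof}

\end{document}
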